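\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Bi}{\mathsf{B}_\infty}
\newcommand{\Mac}{\mathsf{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Approximation Schemes for a\\ Minimum Intersecting Convex Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given semialgebraic sets of bounded degree and total size $n$ in $\R^d$, for fixed $d$, we compute a $(1+\eps)$-approximation of the minimum-volume or minimum-surface-area convex polytope meeting all of them in time $2^{O(1/\eps^{(d-1)/2})}n^{O(d^3)}$.
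This improves the scheme of Kisfaludi-Bak, Naranjo, and Odak, and the dependence on $\eps$ is optimal unless $\mathrm{FPT}=\mathrm{W}[1]$.
In fact, the exponent $o(1/\eps^{(d-1)/2})$ is achievable if and only if CNF formulas of unbounded width can be solved in time subexponential in the number of variables.
For unions of boundedly many convex sets we save a power of $\log(1/\eps)$ in the exponent, and for convex sets we lower the exponent to $\widetilde O(1/\eps^{(d-2)/2})$.
\end{abstract}

\section{Introduction}

An imprecise point is a point of which we know only a region containing it. The smallest convex hull that a collection of imprecise points can have is a smallest convex polytope that meets every region~\cite{LvK10}. Measuring size by volume or by surface area gives the problems \textsc{Minimum Volume Intersecting Polytope} and \textsc{Minimum Surface-Area Intersecting Polytope}.

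The planar problems have a long history. Rappaport~\cite{Rap95} studied minimum perimeter for segments, and L\"offler and van Kreveld~\cite{LvK10} gave exact algorithms for several kinds of regions. Dumitrescu and Jiang~\cite{DJ12} found a polynomial-time approximation scheme (PTAS) for minimum perimeter on segments and proved NP-hardness for nonconvex polygons. Antoniadis, de Berg, Kisfaludi-Bak, and Skarlatos~\cite{ABKS} obtained fully polynomial schemes (FPTASes) for both objectives on convex polygons, and asked about convex polytopes in $\R^3$.

Kisfaludi-Bak, Naranjo, and Odak~\cite{KNO26} recently treated every fixed dimension $d$ and all closed semialgebraic sets of bounded degree. Their schemes run in time
\[
2^{O(\eps^{-(d-1)/2}\log(1/\eps))}\,n^{O(d^6)}.
\]
Under the Satisfiability Hypothesis (SH)~\cite{SH90}, they excluded the running time $2^{O(\eps^{-(d-1-\delta)/2})}n^{O(1)}$ for every fixed $\delta>0$, already for points and chains of two segments. To our knowledge these are the best previous bounds. They fix the power of $1/\eps$ in the exponent but not its order of growth.

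Such gaps used to be closed with the Exponential Time Hypothesis (ETH) or its gap version. This is no longer possible, since preprints from October 2026 give subexponential algorithms for $k$-SAT for every fixed $k$~\cite{OAI26,MIT26}. It is therefore not even clear on which side of $\eps^{-(d-1)/2}$ the correct exponent lies.

\begin{center}
\textbf{Question.} \emph{What is the best possible dependence on $\eps$ in an efficient\\ approximation scheme for minimum intersecting polytopes?}
\end{center}

We show that the answer is $2^{\Theta(\eps^{-(d-1)/2})}$ unless $\mathrm{FPT}=\mathrm{W}[1]$, and we identify the hypothesis that is both necessary and sufficient for this answer. We then give faster algorithms for sets with few convex pieces.

\subsection{Our results}

Fix $d\ge2$ and $r\ge1$. The input is a finite family $\cS$ of nonempty closed sets $S_i\subseteq\R^d$. Each is given by a quantifier-free formula in polynomials of degree at most $r$, and $n$ is the total length of these formulas. A convex set is \emph{feasible} if it meets every $S_i$. Its \emph{cost} is its volume or its surface area, and $\OPT$ is the infimum of the costs of feasible polytopes. If $\OPT=0$ and the infimum is not attained, then no approximate solution exists, and our algorithms report this. Every theorem below holds for each of the two objectives and all $0<\eps\le1/2$. All algorithms are deterministic.

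\begin{theorem}[Approximation schemes]\label{thm:upper}
A $(1+\eps)$-approximate minimum intersecting polytope can be computed in time $2^{O(1/\eps^{(d-1)/2})}n^{O(d^3)}$ and in space polynomial in $n$ and $1/\eps$.
\end{theorem}

The hypothesis \emph{SAT-ETH} states that satisfiability of CNF formulas with $N$ variables, length $s$, and unrestricted clause width cannot be decided in time $2^{o(N)}s^{O(1)}$. We follow the terminology of~\cite{LV26}, including the convention that $o(N)$ means $O(N/g(N))$ for a computable, nondecreasing, unbounded function $g$. SAT-ETH is not refuted by the new $k$-SAT algorithms, and it follows from $\mathrm{FPT}\ne\mathrm{W}[1]$; see~\cite{Mol26} and~\cite[Proposition~A.1]{KPSXZ26}.

\begin{theorem}[Optimality]\label{thm:equiv}
In the bit model, the following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item SAT-ETH is false.
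\item There is a $(1+\eps)$-approximation algorithm with running time $2^{o(1/\eps^{(d-1)/2})}n^{O(1)}$.
\item There is such an algorithm for inputs in which every $S_i$ is a finite set of rational points.
\end{enumerate}
In particular, the dependence on $\eps$ in Theorem~\ref{thm:upper} is optimal unless $\mathrm{FPT}=\mathrm{W}[1]$.
\end{theorem}

Our hard instances use sets with many points. The next theorem shows that the tight bound cannot be proved with sets of bounded size, or with the two-segment chains of~\cite{KNO26}. It is the only result here that relies on the new $k$-SAT algorithms.

\begin{theorem}[Few convex pieces]\label{thm:pieces}
Fix $q\ge1$. If every $S_i$ is given as a union of at most $q$ closed convex semialgebraic sets, then a $(1+\eps)$-approximation can be computed in time
\[
2^{O(\eps^{-(d-1)/2}/\log^{1/20}(1/\eps))}\,n^{O(d^3)}.
\]
\end{theorem}

For $q\ge2$, the lower bound of~\cite{KNO26} forbids a smaller power of $1/\eps$ under SH. For $q=1$ the power does drop.

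\begin{theorem}[Convex sets]\label{thm:convex}
If every $S_i$ is convex, then a $(1+\eps)$-approximation can be computed in time
\[
2^{O(\eps^{-(d-2)/2}\log^{(d+2)/2}(1/\eps))}\,n^{O(d^3)}.
\]
For $d=2$ it can be computed in time polynomial in $n$ and $1/\eps$.
\end{theorem}

For convex polytopes in $\R^3$, the case raised in~\cite{ABKS}, the exponent thus falls from $\widetilde O(1/\eps)$ to $\widetilde O(1/\sqrt\eps)$. We have no lower bound for convex inputs, and we do not claim that the exponent of $n$ is optimal.

\subsection{Overview of the techniques}

\paragraph{The approximation algorithms.}
As in~\cite{KNO26}, we look for a fat convex body and an affine map, and we apply quantifier elimination to each input set separately. We choose the map first, from a list of polynomial length. The logarithm in~\cite{KNO26} pays for the coordinates of the vertices of the body. Bronshtein's entropy bound~\cite{Bro76} says that $O(\eps^{-(d-1)/2})$ bits suffice to describe the body, and we need an algorithmic and local form of this bound. Once the body is known up to an error $\delta$, the economical coverings of Arya, da Fonseca, and Mount~\cite{AFM24} let us divide a fine grid into few cells, such that one bit per cell determines the body to a smaller error. Halving the error repeatedly proves Theorem~\ref{thm:upper}.

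To go below the entropy bound, we guess only a coarse approximation and leave the remaining bits to a SAT algorithm. Meeting an input set is one clause, and volume is a weighted count of true variables. Surface area is not such a count. We therefore encode $d+1$ parallel bodies and recover it from their volumes by interpolation. For convex pieces, passing to support functions makes the clauses short, which gives Theorem~\ref{thm:pieces}.

For convex inputs we sweep a hyperplane through the solution. Feasibility can be checked on three consecutive slices, in the spirit of the tangent orderings of~\cite{ABKS}. The main task is to simplify all slices at once without destroying convexity.

\paragraph{The lower bound.}
Following~\cite{DJ12,KNO26}, we attach independent shallow pyramids to a base polytope, so that choosing apices encodes a hitting set problem. We place the two truth values of a variable at antipodal apices, which makes their costs exactly equal. An approximate solution may afford both values for a small fraction of the variables. We treat these variables as erasures in an expander code. The erased bits are determined by a few others, so we can write down a version of each clause for every erasure pattern. This creates a gap with only a linear increase in the number of variables and without a PCP theorem. Codes have been used before to create gaps for covering problems; see~\cite{KLM19}.

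\section{Preliminaries}

Let $\B$ be the Euclidean unit ball, $\Bi=[-1,1]^d$, and $\sigma_K(p)=\max_{x\in K}\ip px$. Let $\Lambda$ be the least power of two with $\Lambda\ge4d$, and put $G_h=h\Z^d\cap\Lambda\Bi$. The parameters $h,\delta,\eta$ below are powers of two. We write $m=\lceil\eps^{-(d-1)/2}\rceil$. Hidden constants depend only on $d,r,q$, and those in exponents such as $n^{O(d^3)}$ are absolute. For standard facts about convex bodies we refer to~\cite{Sch14}.

We work on a real RAM that can extract roots of polynomials of bounded degree. For rational input, all numbers that occur are algebraic of bounded degree and polynomial size, so the bounds also hold in the bit model with $n$ the bit length. In that model a polytope is output as a list of vertices with such coordinates. The function $g$ in an $o(\cdot)$ bound may be replaced by a smaller one, so we assume that it is at least $1$, at most logarithmic, and computable in polynomial time.

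\begin{theorem}[{\cite[Theorem~1]{AFM24}}]\label{thm:afm}
Let $K\subset\R^d$ be a convex body whose centroid is the origin, and let $0<\epsilon\le1$. Then $K$ is covered by $2^{O(d)}\epsilon^{-(d-1)/2}$ centrally symmetric convex bodies, each of which lies in $(1+\epsilon)K$ even after being scaled by two about its center.
\end{theorem}

\begin{theorem}[\cite{Dud74}]\label{thm:dudley}
Fix $e\ge1$. For every nonempty compact convex $L\subset\R^e$ of bounded diameter and every $0<\epsilon\le1$, some intersection of $O(\epsilon^{-(e-1)/2})$ halfspaces contains $L$ and lies within distance $\epsilon$ of $L$.
\end{theorem}

\begin{theorem}[Real algebraic algorithms]\label{thm:real}
Consider polynomials of bounded degree in a bounded number of variables.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item A block of $k$ existential quantifiers can be eliminated from a formula of length $s$ in time $s^{O(k)}$. The degrees remain bounded, and the exponent does not depend on the number of free variables~\cite{Bas99}.
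\item The realizable sign conditions of $s$ polynomials in $k$ variables can be listed, each with a sample point, in time $s^{O(k)}$~\cite[Chapter~13]{BPR}.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{OAI26}; see also~\cite{MIT26}]\label{thm:ksat}
For fixed $k$, satisfiability of a $k$-CNF formula with $N$ variables and no repeated clauses can be decided deterministically in time $2^{O(N\log\log N/\sqrt{\log N})}$.
\end{theorem}

\begin{theorem}[Expander codes~\cite{SS96}]\label{thm:codes}
There are constants $a,\rho_0>0$ and an algorithm that, in time polynomial in $N$, constructs a parity-check matrix of a binary linear code of length $M\le aN$, dimension at least $N$, and minimum distance greater than $\rho_0M$. Every row and every column of the matrix has at most $a$ ones.
\end{theorem}

\paragraph{Volume and surface area.}
We extend both costs by continuity to lower-dimensional convex sets. Hence $\OPT$ is also the infimum over full-dimensional feasible polytopes. It need not be attained: consider area for the points $(0,0)$, $(1,0)$ and the region $\{x\ge0,\ xy\ge1\}$.

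Let $\alpha(x)=Ax+b$ be invertible. For volume, put $\lambda(\alpha)=|\det A|$, $E_\alpha=\{0\}$, $W_\alpha=0$, and $c_\alpha=\Vol$. For surface area, let $\cof A=\det(A)A^{-\top}$ and put
\[
\lambda(\alpha)=\|\cof A\|_F,\qquad W_\alpha=\frac{\cof A}{\lambda(\alpha)},\qquad E_\alpha=W_\alpha^\top\B\subseteq\B,\qquad c_\alpha(K)=\int\|W_\alpha u\|\,dS_K(u),
\]
where $S_K$ is the surface area measure of $K$. In both cases $\cost(\alpha(K))=\lambda(\alpha)c_\alpha(K)$.

The function $t\mapsto\Vol(K+tE_\alpha)$, $t\ge0$, is a polynomial of degree at most $d$. The value $c_\alpha(K)$ is its constant coefficient for volume and its linear coefficient for surface area. Thus $c_\alpha$ is a multiple of a mixed volume, and in particular a monotone valuation. For $K$ in a bounded region and $h=O(1)$,
\begin{equation}\label{eq:cost}
c_\alpha(K+h\Bi)\le c_\alpha(K)+O(h),\quad
|c_\alpha(K)-c_{\alpha'}(K)|=O(\|W_\alpha-W_{\alpha'}\|_F),\quad
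c_\alpha(\B/d)=\Omega(1).
\end{equation}

\section{A Cell-Based Structural Theorem}

Our cells are pieces of shrunken Macbeath regions, chosen greedily as in~\cite{AFM24}.

\begin{lemma}\label{lem:cells}
Let $U\subseteq\Lambda\Bi$ be a nonempty rational polytope, let $h\le\delta\le2\Lambda$, and put $\eta=h/\delta$. In time polynomial in $1/h$ and the size of $U$, we can partition $G_h\cap(U+h\Bi)$ into $O(\eta^{-d}\delta^{-(d-1)/2})$ \emph{cells} such that any two points $u,v$ of a cell satisfy
\begin{equation}\label{eq:stretch}
u\pm\tfrac2\eta(v-u)\in U+(h+\delta)\Bi .
\end{equation}
If $K$ is convex and $K\subseteq U\subseteq K+\delta\Bi$, then the union $X$ of the cells that meet $K+h\Bi$ satisfies
\begin{equation}\label{eq:sandwich}
G_h\cap(K+h\Bi)\subseteq X\subseteq K+2h\Bi .
\end{equation}
\end{lemma}

\begin{proof}
Put $P=U+(h+\delta)\Bi$, $\Mac(y)=(P-y)\cap(y-P)$, and $\theta=\eta/5$. The set $\Mac(y)$ is convex and symmetric, and $y+\Mac(y)\subseteq P$. While some point $y\in G_h\cap(U+h\Bi)$ is unassigned, choose it and form a cell from all unassigned points in $y+\theta\Mac(y)$. For $u,v$ in this cell, the points in~\eqref{eq:stretch} lie in $y+(\theta+4\theta/\eta)\Mac(y)\subseteq P$.

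To count the cells, apply Theorem~\ref{thm:afm} to $U+h\Bi$, about its centroid, with $\epsilon=\delta/(6\Lambda)$. This covers $U+h\Bi$ by $O(\delta^{-(d-1)/2})$ symmetric bodies whose doubles lie in $P$. A body with center $z$ is therefore contained in $z+\frac12\Mac(z)$. For each point $y$ of this body we have $y+\frac12\Mac(z)\subseteq P$, and so $\frac12\Mac(z)\subseteq\Mac(y)$. Hence two chosen points $y,y'$ in the body satisfy $y'-y\notin\frac\theta2\Mac(z)$. The translates $y+\frac\theta4\Mac(z)$ at these points are disjoint and lie in $z+(\frac12+\frac\theta4)\Mac(z)$. Comparing volumes shows that the body contains at most $(1+2/\theta)^d$ chosen points.

The first inclusion in~\eqref{eq:sandwich} follows from $K\subseteq U$. For the second, let $u,v$ share a cell, with $u\in K+h\Bi$. By~\eqref{eq:stretch}, the point $w=u+\frac2\eta(v-u)$ lies in $K+(h+2\delta)\Bi$. Thus $v=(1-\frac\eta2)u+\frac\eta2w\in K+(h+\eta\delta)\Bi=K+2h\Bi$.
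\end{proof}

The size bound in the next theorem is Bronshtein's~\cite{Bro76}. What we need is that the family can be listed equally fast.

\begin{theorem}[Structural theorem]\label{thm:net}
For every $\delta\le2\Lambda$ there is a family $\cF_\delta$ of $2^{O(\delta^{-(d-1)/2})}$ polytopes with vertices in $G_{\delta/2}$ such that every nonempty compact convex $K\subseteq\Lambda\Bi$ has some $U\in\cF_\delta$ with $K\subseteq U\subseteq K+\delta\Bi$. The family can be listed in time $2^{O(\delta^{-(d-1)/2})}$ and space polynomial in $1/\delta$.
\end{theorem}

\begin{proof}
Start with $\cF_{2\Lambda}=\{\Lambda\Bi\}$. To construct $\cF_{\delta/2}$, apply Lemma~\ref{lem:cells} with $h=\delta/4$ to each $U\in\cF_\delta$, and take the convex hull of every nonempty union of cells.

Suppose that $K\subseteq U\subseteq K+\delta\Bi$, and let $X$ satisfy~\eqref{eq:sandwich}. Every point of $K$ lies in a grid cube whose corners belong to $G_h\cap(K+h\Bi)$. Hence $K\subseteq\conv X\subseteq K+\frac\delta2\Bi$. The step multiplies the size of the family by $2^{O(\delta^{-(d-1)/2})}$, and these exponents form a geometric series. A depth-first traversal stores only one partition and one union of cells for each of the $O(\log(4\Lambda/\delta))$ levels.
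\end{proof}

\section{Finding the Affine Map}

From now on $h=\Theta(\eps)$, with a sufficiently small constant factor.

\begin{lemma}\label{lem:frames}
In time $(n/h)^{O(d^3)}$ we can decide whether $\OPT=0$. If so, we can find a feasible polytope of cost zero or report that none exists. Otherwise, we can compute a list of invertible affine maps such that for some listed map $\alpha$ there is a convex body $K$ with
\begin{equation}\label{eq:frame}
\B/d\subseteq K\subseteq2\B,\qquad \alpha(K)\text{ feasible},\qquad \cost(\alpha(K))\le(1+O(h))\OPT .
\end{equation}
\end{lemma}

\begin{proof}
Regard the entries of $\alpha(x)=Ax+b$ and one more number $\lambda$ as $d^2+d+1$ variables. For each $i$ and each $y\in G_h$, eliminate the $d$ quantified variables from the statement that $\alpha(y+h\Bi)$ meets $S_i$. By Theorem~\ref{thm:real}(i), this produces $(n/h)^{O(d)}$ polynomials in total. Add the polynomials $\det A$, $\lambda$, and $\lambda^2-\lambda(\alpha)^2$. For surface area, also add $(\cof A)_{kl}-jh\lambda$ for all $k,l$ and all integers $|j|\le1/h$.

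A \emph{class} is the realization of a sign condition on which $\det A\ne0$ and $\lambda=\lambda(\alpha)$. Two maps in one class agree on which of the sets $\alpha(y+h\Bi)$ meet which $S_i$, and their matrices $W_\alpha$ differ by $O(h)$. Call a class \emph{live} if every $S_i$ is met for some $y$. By Theorem~\ref{thm:real}, we can list the classes and compute the infimum of $\lambda$ on each in time $(n/h)^{O(d^3)}$.

If a live class has infimum zero, then the polytopes $\alpha((\Lambda+1)\Bi)$ in this class are feasible and have arbitrarily small cost, so $\OPT=0$. As in~\cite{KNO26}, a solution of cost zero exists exactly when $\alpha(\Bi)$ is feasible for some map with $\det A=0$ (for volume) or with all $(d-1)\times(d-1)$ minors zero (for surface area). The same elimination decides this and finds such a map.

Now suppose that all live classes have positive infimum. From each, list a map whose $\lambda$ is at most $1+h$ times the infimum. By John's theorem, any full-dimensional feasible polytope has the form $\alpha_0(K')$ with $\B/d\subseteq K'\subseteq\B$. The class of $\alpha_0$ is live and there are finitely many classes, so~\eqref{eq:cost} gives $\OPT>0$.

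Choose this polytope with cost at most $(1+h)\OPT$. Let $\alpha$ be the map listed for the class of $\alpha_0$, and put $K=K'+2h\Bi$. For each $i$ there are $x\in K'$ with $\alpha_0(x)\in S_i$ and $y\in G_h$ with $x\in y+h\Bi$. Then $\alpha(y+h\Bi)$ also meets $S_i$, and $y+h\Bi\subseteq K$. So $\alpha(K)$ is feasible, and~\eqref{eq:cost} gives
\[
\lambda(\alpha)c_\alpha(K)\le(1+h)\lambda(\alpha_0)\bigl(c_{\alpha_0}(K')+O(h)\bigr)\le(1+O(h))\OPT.\qedhere
\]
\end{proof}

\paragraph{Algorithm.}
To prove Theorem~\ref{thm:upper}, run Lemma~\ref{lem:frames}. If $\OPT>0$, form the candidate $\alpha(Q)$ for every listed map $\alpha$ and every $Q\in\cF_h$. Test each candidate for feasibility using Theorem~\ref{thm:real}, evaluate its cost within a factor $1+h$, and keep the best feasible one. For $\alpha$ and $K$ as in~\eqref{eq:frame}, some $Q$ satisfies $K\subseteq Q\subseteq K+h\Bi$. This candidate is feasible and has cost $(1+O(h))\OPT$ by~\eqref{eq:cost}. The time is $2^{O(m)}n^{O(d^3)}$, and the space is polynomial.\qed

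\medskip
The algorithms of the next two sections also try every listed map and keep the best feasible candidate. It therefore suffices to analyze them for $\alpha$ and $K$ as in~\eqref{eq:frame}. We replace each $S_i$ by $\alpha^{-1}(S_i)$, so that $K$ itself is feasible, and write $c=c_\alpha$ and $E=E_\alpha$. A polytope $Q\subseteq\Lambda\Bi$ is \emph{good} if it is at distance $O(h)$ from every $S_i$ and $c(Q)\le c(K)+O(h)$. By~\eqref{eq:cost}, a good polytope yields the feasible candidate $\alpha(Q+O(h)\Bi)$ of cost $(1+O(h))\OPT$.

\section{Finding the Body via Satisfiability}

We first observe that a linear equation can be encoded with linearly many variables.

\begin{lemma}\label{lem:count}
Let $w_1,\dots,w_N,T$ be nonnegative integers bounded by $N^{O(1)}$. The condition $\sum_iw_ix_i=T$ on Boolean variables can be expressed by a $3$-CNF formula with $O(N)$ auxiliary variables, constructible in polynomial time.
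\end{lemma}

\begin{proof}
Write the weights in base $\lceil\sqrt N\rceil$, using $O(1)$ digits. For each digit position, group the variables by the value of that digit, and count the true variables of each group with a tree of adders. The size of such a tree is linear in the size of the group, so all trees have $O(N)$ gates together. The sum is a linear combination of the $O(\sqrt N)$ counts, and computing it and comparing it with $T$ takes $O(\sqrt N\log^2N)$ more gates. Introduce one variable for each gate.
\end{proof}

\begin{lemma}\label{lem:encode}
Let $h\le\delta\le1$ and $\eta=h/\delta$. We can list $2^{O(\delta^{-(d-1)/2})}h^{-O(1)}$ CNF formulas, each with $O(\eta^{-d}\delta^{-(d-1)/2})$ variables and each constructed in time $n^{O(d)}h^{-O(1)}$, with the following property. One of the formulas is satisfiable, and from any satisfying assignment of that formula we can read off a good polytope.
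\end{lemma}

\begin{proof}
For $t=0,\dots,d$, guess $U_t\in\cF_\delta$ with $K+tE\subseteq U_t\subseteq K+tE+\delta\Bi$. Apply Lemma~\ref{lem:cells} to each $U_t$ and introduce a variable for each cell. An assignment determines the union $X_t$ of the true cells of $U_t$, and the polytope $Q=\conv X_0$. For a grid point $y$, the statement $y\in X_t$ is either a single variable or identically false. In the \emph{intended assignment}, a cell of $U_t$ is true when it meets $K+tE+h\Bi$. Then
\begin{equation}\label{eq:intended}
G_h\cap(K+tE+h\Bi)\subseteq X_t\subseteq K+tE+2h\Bi .
\end{equation}
Guess also the sizes $T_t=|X_t|$ in the intended assignment. We impose the following constraints, for all $i$, all $t$, and all $y\in G_h$.
\begin{enumerate}[label=(C\arabic*),nosep]
\item $X_0$ meets $S_i+h\Bi$.
\item If $y\in X_t$, then $X_0$ meets $y-tE+3h\Bi$.
\item For each $Y\subseteq G_h$ with $|Y|\le(d+1)2^d$ and $y+2h\Bi\subseteq\conv Y+tE$: if $Y\subseteq X_0$, then $y\in X_t$.
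\item $|X_t|=T_t$.
\end{enumerate}
Each constraint of the first three kinds is one clause. Lemma~\ref{lem:count} handles (C4), because the cells have size $O(h^{-d})$ and our bound on the number of variables is at least $h^{-1/2}$.

The intended assignment satisfies (C1) and (C2), since every point of $K$ is within $\ell_\infty$-distance $h$ of a point of $X_0$. In (C3), the premises give $y+2h\Bi\subseteq K+tE+2h\Bi$. The cancellation law for Minkowski sums yields $y\in K+tE$, so $y\in X_t$.

Now take any satisfying assignment for the correct guess. By (C1), $Q$ is at distance $O(h)$ from every $S_i$. Also $Q+tE\subseteq(d+4)\Bi\subseteq\Lambda\Bi$. Apply (C2), and apply (C3) together with Carath\'eodory's theorem at each corner of $y+2h\Bi$. This gives
\[
\{y\in G_h: y+2h\Bi\subseteq Q+tE\}\subseteq X_t\subseteq Q+tE+O(h)\Bi .
\]
So $X_t+\frac h2\Bi$ differs from $Q+tE$ only within distance $O(h)$ of the boundary of $Q+tE$. That neighborhood has volume $O(h)$, because $Q+tE$ is convex and bounded. Hence $h^dT_t=\Vol(Q+tE)\pm O(h)$. In the same way,~\eqref{eq:intended} gives $h^dT_t=\Vol(K+tE)\pm O(h)$.

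The polynomials $\Vol(Q+tE)$ and $\Vol(K+tE)$ have degree at most $d$ and differ by $O(h)$ at $t=0,\dots,d$. By interpolation, all their coefficients differ by $O(h)$. In particular, $c(Q)\le c(K)+O(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}, \textup{(a)}$\Rightarrow$\textup{(b)}]
Suppose that CNF satisfiability can be decided in time $2^{O(N/g(N))}s^{O(1)}$. By adding unit clauses one at a time, we can also find a satisfying assignment in this time. For $\eps$ above a constant, use Theorem~\ref{thm:upper}. Otherwise choose $\eta=\Theta(g(m)^{-1/d})$ with $h\le\eta\le1$, and put $\delta=h/\eta$.

Pad the formulas of Lemma~\ref{lem:encode} to $N=\Theta(g(m)\delta^{-(d-1)/2})$ variables, with $N\ge m$. Each is solved in time $2^{O(\delta^{-(d-1)/2})}(n/h)^{O(1)}$, where the polynomial does not depend on $\eta$. Since
\[
\delta^{-(d-1)/2}=O(\eta^{(d-1)/2}m)=O(m/g(m)^{1/4}),
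\]
the total time over all maps and formulas is $2^{o(m)}n^{O(1)}$.
\end{proof}

The implication (b)$\Rightarrow$(c) is immediate, and Section~\ref{sec:lower} proves (c)$\Rightarrow$(a). We next shorten the clauses (C1) and (C2), which are the only ones of unbounded width.

\begin{lemma}\label{lem:narrow}
If every $S_i$ is given as a union of at most $q$ closed convex sets, then Lemma~\ref{lem:encode} holds with formulas of width $O(1)$ and with $O(\eta^{-2d}\delta^{-(d-1)/2})$ variables.
\end{lemma}

\begin{proof}
Write $U=U_0$. We may assume $\B/d\subseteq U\subseteq3\Bi$, as this holds for the correct guess. Let $\Pi$ be the set of points of $G_h$ within $\ell_\infty$-distance $h$ of the boundary of the polar body $U^\circ$. For $p\in\Pi$ we have $\sigma_U(p)=1\pm O(h)$ and $\sigma_K(p)=1\pm O(\delta)$. Apply Lemma~\ref{lem:cells} to $U^\circ$, and call the nonempty intersections of its cells with $\Pi$ \emph{dual cells}. For $p,p'$ in one dual cell,
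\begin{equation}\label{eq:dual}
x\in U+h\Bi\ \text{ and }\ \ip px\ge1-O(\delta)\quad\Longrightarrow\quad|\ip{p'-p}{x}|=O(h).
\end{equation}
Indeed, by~\eqref{eq:stretch} both points $p\pm\frac2\eta(p'-p)$ lie in $U^\circ+2\delta\Bi$, so their inner products with $x$ are at most $1+O(\delta)$.

\emph{Sampling a cap.} For each dual cell $R$, fix $p_R\in R$ and consider the cap
\[
D=\{x\in U:\ip{p_R}{x}\ge\sigma_U(p_R)-\delta\|p_R\|_1\}.
\]
Let $e_1,\dots,e_d$ be the edge vectors at one vertex of a largest simplex spanned by vertices of $D$. The lattice generated by the vectors $\frac{\eta}{2d}e_k$ meets every translate of $\frac\eta2D$. By maximality of the simplex, $D$ lies in a translate of $\sum_k[-e_k,e_k]$, so it contains $O(\eta^{-d})$ lattice points. Round each of them to a nearest point of $G_h$, and call the resulting set $Y_R$. Every $y\in Y_R$ lies in $U+h\Bi$ and satisfies $\ip{p_R}y\ge1-O(\delta)$.

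A point $x^*\in K$ maximizing $\ip{p_R}{\cdot}$ belongs to $D$. The set $(1-\frac\eta2)x^*+\frac\eta2D$ contains a lattice point, and it lies in both $D$ and $K+\frac h2\Bi$. Hence some $y\in Y_R\cap(K+h\Bi)$ has $\ip{p_R}y\ge\sigma_K(p_R)-O(h)$.

\emph{Estimating the support function.} For $p\in R$ define
\[
\widehat\sigma(p)=\max\{\ip{p_R}y:y\in Y_R\cap X_0\},
\]
with $\max\emptyset=-\infty$. Sort $Y_R$ by decreasing $\ip{p_R}y$, and introduce a variable for each prefix that says whether the prefix meets $X_0$. These variables are defined by clauses of width three, and there are $O(\eta^{-2d}\delta^{-(d-1)/2})$ of them in total. For every real $\tau$, the statement $\widehat\sigma(p)\ge\tau$ is now one variable or identically false.

By~\eqref{eq:dual}, every assignment satisfies $\widehat\sigma(p)\le\sigma_Q(p)+O(h)$. The intended assignment satisfies
\[
\widehat\sigma(p)\ge\sigma_K(p_R)-O(h)\ge\sigma_K(p)-O(h),
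\]
where the last step is~\eqref{eq:dual} at a point of $K$ maximizing $\ip p\cdot$.

\emph{The new clauses.} For a nonempty compact convex set $C$ in a bounded region and $p\in\Pi$, let $\xi(C,p)$ be the statement $\widehat\sigma(p)\ge\min_{x\in C}\ip px-c_0h$. Choose the constant $c_0$ so large that the intended assignment satisfies all $\xi(C,p)$ whenever $C$ meets $K+2h\Bi$. Conversely, if an assignment satisfies all $\xi(C,p)$, then $Q$ is at distance $O(h)$ from $C$. To see this, take a direction that separates $Q$ from $C$ by their distance, scale it to the boundary of $U^\circ$, and round it to a point of $\Pi$. The scaling factor is $\Theta(1)$, and the rounding changes the inner products by $O(h)$.

Let $C_1,\dots,C_{q'}$ be the nonempty intersections of the pieces of $S_i$ with $2\B$. Replace (C1) by the clauses $\xi(C_1,p_1)\vee\dots\vee\xi(C_{q'},p_{q'})$ for all $p_1,\dots,p_{q'}\in\Pi$. Together they say that for some $j$, all statements $\xi(C_j,p)$ hold. Replace (C2) by the clauses ``$y\in X_t$ implies $\xi(y-tE,p)$'' for all $p\in\Pi$.

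The intended assignment satisfies the new clauses. In any satisfying assignment, $Q$ is at distance $O(h)$ from every $S_i$ and $X_t\subseteq Q+tE+O(h)\Bi$. These are the only consequences of (C1) and (C2) used in Lemma~\ref{lem:encode}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pieces}]
We may assume that $\eps$ is small. Take $\eta=\Theta(\log^{-1/(5d)}(1/\eps))$ and $\delta=h/\eta$. The formulas of Lemma~\ref{lem:narrow} have $O(\delta^{-(d-1)/2}\log^{2/5}(1/\eps))$ variables. After removing repeated clauses, Theorem~\ref{thm:ksat} finds a satisfying assignment of each satisfiable formula in time $2^{O(\delta^{-(d-1)/2})}$. Finally, $\delta^{-(d-1)/2}=O(\eta^{(d-1)/2}m)=O(m/\log^{1/20}(1/\eps))$, because $(d-1)/(10d)\ge1/20$.
\end{proof}

\section{Sweeping Convex Input Sets}

Let $2^J=2\Lambda/h$, and let $\tau$ be the largest power of two with $\tau\le h/J$. For $0<j<2^J$, let $H_j$ be the hyperplane $x_d=jh-\Lambda$. A \emph{grid halfspace} is a halfspace $\ip vx\le\beta$ whose $d+1$ coefficients are multiples of $\tau/(8d\Lambda)$ of absolute value at most $2\Lambda$. A \emph{slice} at level $j$ is a nonempty intersection of $H_j\cap\Lambda\Bi$ with at most $c_1J\tau^{-(d-2)/2}$ grid halfspaces, where $c_1$ is a sufficiently large constant. A sequence $P_a,\dots,P_b$ of slices at consecutive levels is \emph{concave} if $\frac12(P_{j-1}+P_{j+1})\subseteq P_j$ for $a<j<b$.

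\begin{lemma}\label{lem:slices}
There is a concave sequence of slices whose convex hull $Q$ satisfies $K\subseteq Q\subseteq K+3h\Bi$.
\end{lemma}

\begin{proof}
Let $2^{\nu(i)}$ be the largest power of two dividing $i$, and put
\[
K_i=K+\bigl(h+(J-\nu(i))\tau\bigr)\Bi .
\]
We first find an intersection $V_i$ of $O(\tau^{-(d-2)/2})$ grid halfspaces such that
\begin{equation}\label{eq:collar}
K_i\subseteq V_i\qquad\text{and}\qquad V_i\cap H_i\cap\Lambda\Bi\subseteq K_i+\tau\Bi .
\end{equation}
Apply Theorem~\ref{thm:dudley} inside $H_i$ to $H_i\cap(K_i+\frac\tau2\Bi)$, with error $\tau/2$. It shows that $H_i\setminus(K_i+\tau\Bi)$ is covered by $O(\tau^{-(d-2)/2})$ open halfspaces of $H_i$, each disjoint from $K_i+\frac\tau2\Bi$. If the section is empty, use $H_i$ itself instead. Separate each of these convex sets from $K_i+\frac\tau2\Bi$ by a supporting hyperplane $\ip vx=\beta$ with $\|v\|_1=1$, so that $\ip vx\ge\beta$ on the set and $\ip vx\le\beta-\tau/2$ on $K_i$. Round $\ip vx\le\beta-\tau/4$ to a grid halfspace. This changes the defining affine function by less than $\tau/4$ on $\Lambda\Bi$, and so~\eqref{eq:collar} follows.

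Let $I(j)=\{i:0<i<2^J,\ |i-j|<2^{\nu(i)}\}$. This set contains $j$ and has at most one element for each value of $\nu$. For the levels $j$ at which $H_j$ meets $K+h\Bi$, define the slice
\[
P_j=H_j\cap\Lambda\Bi\cap\bigcap_{i\in I(j)}V_i .
\]
Then $H_j\cap(K+h\Bi)\subseteq P_j\subseteq K_j+\tau\Bi\subseteq K+3h\Bi$. Each $x\in K$ lies on a segment of length $h$ in direction $x_d$ that joins two consecutive hyperplanes, and this segment lies in $K+h\Bi$. Thus $K\subseteq Q\subseteq K+3h\Bi$.

For concavity, it suffices to show that $P_{j'}\subseteq V_i$ whenever $i\in I(j)$ and $j'=j\pm1$. This is clear if $i\in I(j')$. Otherwise $|i-j'|=2^{\nu(i)}$, so $\nu(j')>\nu(i)$, and $P_{j'}\subseteq K_{j'}+\tau\Bi\subseteq K_i\subseteq V_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Consider a concave sequence $P_a,\dots,P_b$ with $a<b$ and convex hull $Q$. For every $u\in\R^d$, the numbers $\sigma_{P_j}(u)$ form a concave sequence. Hence $Q$ is the union of the polytopes $\conv(P_j\cup P_{j+1})$, and the valuation property gives
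\begin{equation}\label{eq:sum}
c(Q)=\sum_{a\le j<b}c(\conv(P_j\cup P_{j+1}))-\sum_{a<j<b}c(P_j).
\end{equation}

Say that level $j$ \emph{rejects} if there are $i$ and $u\in\R^d$ such that $\sigma_{P_j}(u)\ge\sigma_{P_{j'}}(u)$ for the at most two neighbors $j'$ of $j$ in the sequence, and $\ip ux>\sigma_{P_j}(u)$ for all $x\in S_i$. A local maximum of a concave sequence is global, so in this case $Q$ misses $S_i$. Conversely, if $Q$ misses the closed convex set $S_i$, then some $u$ separates them strictly, and a level maximizing $\sigma_{P_j}(u)$ rejects. So $Q$ is feasible exactly when no level rejects. By Theorem~\ref{thm:real}, rejection can be tested in time $n^{O(d^2)}h^{-O(1)}$.

Concavity and rejection involve only three consecutive slices. For each choice of $a$ and $b$, we can therefore minimize~\eqref{eq:sum} over feasible concave sequences by a shortest path computation in an acyclic graph whose nodes are pairs of consecutive slices. Evaluating each term within $h^2$ causes a total error of $O(h)$. By Lemma~\ref{lem:slices}, the best sequence found has a good convex hull.

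There are $h^{-O(1)}$ grid halfspaces, and $\tau=\Theta(\eps/\log(1/\eps))$. Hence the number of slices is
\[
2^{O(J\tau^{-(d-2)/2}\log(1/h))}=2^{O(\eps^{-(d-2)/2}\log^{(d+2)/2}(1/\eps))}.
\]
For $d=2$, a slice is a segment determined by at most two halfspaces, so there are only $h^{-O(1)}$ slices.
\end{proof}

\section{Lower Bound: Codes on Spheres}\label{sec:lower}

It remains to prove the implication (c)$\Rightarrow$(a) of Theorem~\ref{thm:equiv}. Our source problem is a gap version of \textsc{Hitting Set} on the universe $[M]\times\{0,1\}$. A subset $H$ of the universe \emph{doubles} $j$ if it contains both $(j,0)$ and $(j,1)$.

\begin{lemma}\label{lem:gap}
Let $0<\rho\le\min\{\rho_0,1/2\}$. From a CNF formula with $N$ variables and length $s\ge N$, we can construct in time $2^{O(\rho\log(1/\rho)N)}s^{O(1)}$ a set system on $[M]\times\{0,1\}$, with $M=\Theta(N)$, that includes all pairs $\{(j,0),(j,1)\}$ and has the following properties.
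\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If the formula is satisfiable, then some hitting set doubles no coordinate.
\item If some hitting set doubles at most $\rho M$ coordinates, then the formula is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the code of Theorem~\ref{thm:codes}. Using Gaussian elimination, order its coordinates so that every assignment to the first $N$ of them extends to a codeword. Identify these coordinates with the variables of the formula.

For $Z\subseteq[M]$ with $|Z|\le\rho M$, let $\Gamma(Z)$ be the set of coordinates outside $Z$ that share a parity check with $Z$. Then $|\Gamma(Z)|\le a^2\rho M$. Given $u\in\{0,1\}^{\Gamma(Z)}$, at most one $v\in\{0,1\}^Z$ makes $(u,v)$ satisfy all checks that meet $Z$. Indeed, the difference of two solutions, extended by zeros, is a codeword of weight at most $\rho_0M$. Let $v(Z,u)$ be this solution, or the zero vector if there is none.

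Consider each such $Z$ and $u$, and each clause $C$ that has no literal made true by $v(Z,u)$. Include the set
\[
F(Z,u,C)=\{(j,1-u_j):j\in\Gamma(Z)\}\ \cup\ \{(j,b):j\notin Z\text{ and }x_j=b\text{ satisfies }C\}.
\]
Include also the $M$ pairs. The number of choices of $Z$ and $u$ is $2^{O(\rho\log(1/\rho)N)}$.

For (i), extend a satisfying assignment to a codeword $y$, and let $H=\{(j,y_j):j\in[M]\}$. If $y$ differs from $u$ on $\Gamma(Z)$, then $H$ meets the first part of $F(Z,u,C)$. Otherwise $y$ equals $v(Z,u)$ on $Z$. The literal of $C$ that $y$ satisfies is then outside $Z$, and $H$ meets the second part.

For (ii), let $Z$ be the set of coordinates doubled by the hitting set $H$. For $j\notin Z$, let $y_j$ be the unique bit with $(j,y_j)\in H$. Let $u$ be the restriction of $y$ to $\Gamma(Z)$, and define $y$ on $Z$ to be $v(Z,u)$. If a clause $C$ has no true literal in $Z$, then $F(Z,u,C)$ belongs to the system. Since $H$ misses its first part, $H$ meets its second part, and $y$ satisfies $C$.
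\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}, \textup{(c)}$\Rightarrow$\textup{(a)}]
Suppose that the algorithm in (c) runs in time $2^{O(m/g(m))}n^{O(1)}$. Given a formula with $N$ variables, apply Lemma~\ref{lem:gap} with a power of two $\rho=\Theta(g(N)^{-1/d})$. If the system contains an empty set, the formula is unsatisfiable, so assume that it does not.

\paragraph{The base polytope.}
Apply inverse stereographic projection to a grid in a small cube in $\R^{d-1}$. This gives rational points $p_1,\dots,p_M$ on the unit sphere, with $O(\log M)$ bits each, such that the $2M$ \emph{apices} $\pm p_j$ have pairwise distance at least $\ell$. Here $\ell\le1$ is rational and $\ell=\Theta(M^{-1/(d-1)})$. Put $\zeta=\ell^2/32$, and let $K_0$ be the convex hull of the points of $\frac\zeta d\Z^d$ in $(1-\zeta)\B$. Then
\[
K_0=-K_0\qquad\text{and}\qquad(1-2\zeta)\B\subseteq K_0\subseteq(1-\zeta)\B .
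\]
The midpoint of two distinct apices has norm at most $\sqrt{1-\ell^2/4}\le1-4\zeta$, so it lies in $K_0$. For a set $W$ of apices let $K_W=\conv(K_0\cup W)$. Write $K_p=K_{\{p\}}$ and $\Delta_p=\cost(K_p)-\cost(K_0)$. By symmetry, $\Delta_{-p}=\Delta_p$.

\begin{lemma}\label{lem:pyramids}
For every set $W$ of apices, $\cost(K_W)=\cost(K_0)+\sum_{p\in W}\Delta_p$. Moreover, $\Delta_p=\Omega(\ell^2/M)$ for every apex $p$.
\end{lemma}

\begin{proof}
In a convex combination that uses two apices, we can move equal weight from both to their midpoint until one of them disappears. Hence $K_W=K_0\cup\bigcup_{p\in W}K_p$.

Suppose that $x=(1-\beta)z+\beta p=(1-\beta')z'+\beta'p'$, with $z,z'\in K_0$, distinct apices $p,p'$, and $\beta,\beta'\in(0,1]$. Average the two expressions with weights proportional to $\beta'$ and $\beta$. Then $p$ and $p'$ receive equal coefficients, so $x\in K_0$. Thus for $p\notin W$ we have $K_W\cap K_p=K_0$ and $K_W\cup K_p=K_{W\cup\{p\}}$. Both costs are valuations, and the formula follows by induction.

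For the lower bound, work in any dimension $e\ge1$. Let $L$ be a convex body between the balls of radii $1-2\zeta$ and $1-\zeta$ about the origin, and let $1-\zeta/2\le\|x\|\le1$. At height $1-4\zeta$ in direction $x$, the inner ball contains an $(e-1)$-dimensional disk of radius $\sqrt\zeta$. Take the cone over this disk with apex $x$, and shrink it toward $x$ by the factor $1/8$. The result lies at height at least $1-\zeta$, so its interior misses $L$. Adding $x$ to $L$ and taking the convex hull therefore increases the $e$-dimensional volume by $\Omega(\zeta^{(e+1)/2})$.

For volume, take $e=d$. For surface area, use Cauchy's formula, by which the surface area is proportional to the mean volume of the projection onto $u^\perp$ over unit vectors $u$. The vectors with $\ip up^2\le\zeta/2$ have measure $\Omega(\sqrt\zeta)$. For each of them the projection of $p$ has norm at least $1-\zeta/2$, so the case $e=d-1$ gives an increase of $\Omega(\zeta^{d/2})$. No projection decreases. For both objectives, $\Delta_p=\Omega(\zeta^{(d+1)/2})=\Omega(\ell^2/M)$.
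\end{proof}

\paragraph{Correctness of the reduction.}
Identify $(j,b)$ with the apex $(-1)^bp_j$. The input consists of one singleton for each vertex of $K_0$, and one finite set of apices for each member of the set system. Put $A=\cost(K_0)+\sum_j\Delta_{p_j}$. This is the cost of a polytope inside $\B$, so $A=O(1)$.

A feasible polytope contains $K_0$, and the apices in it form a hitting set $H$. Let $Z$ be the set of coordinates that $H$ doubles. By monotonicity and Lemma~\ref{lem:pyramids}, the polytope has cost at least
\[
\cost(K_H)=A+\sum_{j\in Z}\Delta_{p_j}\ge A+\Omega(|Z|\ell^2/M).
\]
Run the assumed algorithm with $\eps=c_2\rho\ell^2$, where $c_2$ is a sufficiently small rational constant, and compute $Z$ for its output. If the formula is satisfiable, then $\OPT\le A$ by Lemma~\ref{lem:gap}(i). The output then costs at most $(1+\eps)A$, which forces $|Z|\le\rho M$. If the formula is unsatisfiable, then $|Z|>\rho M$ by Lemma~\ref{lem:gap}(ii). So the size of $Z$ decides satisfiability.

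\paragraph{Running time.}
We have $m=\Theta(\rho^{-(d-1)/2}N)$, and $m\ge N$ if $c_2$ is small. Hence
\[
m/g(m)\le m/g(N)=O\bigl(N/\sqrt{g(N)}\bigr).
\]
The instance has size $n\le2^{O(\rho\log(1/\rho)N)}s^{O(1)}$ and is built within the same time bound. By the choice of $\rho$, we have $\rho\log(1/\rho)N=o(N)$. Testing which apices lie in the output takes time polynomial in $M$ and the length of the output. The whole procedure therefore runs in time $2^{o(N)}s^{O(1)}$, and SAT-ETH is false.
\end{proof}

\section*{Use of AI}
This paper, including its proofs, was written by an AI model.

\end{document}
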